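\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\def\mod{\operatorname{mod}}
\def\proj{\operatorname{proj}}
\def\inj{\operatorname{inj}}
\def\add{\operatorname{add}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\KK{\mathcal{K}}
\def\op{\mathrm{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Thm}{Theorem}

\title[Derived equivalence in type $A_n$ by gluing]{Derived equivalence of
cluster-tilted algebras of type $A_n$ by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buan and Vatne that the number of
3-cycles is a complete derived invariant for cluster-tilted algebras of type
$A_n$. It uses neither mutation nor reduction to a normal form.
\end{abstract}

\maketitle

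\section*{Introduction}

Cluster-tilted algebras \cite{bmrcta} are the endomorphism algebras of tilting
objects in the cluster categories of \cite{bmrrt}. In type $A_n$ their quivers
and relations can be read off from the triangulations of a polygon with $n+3$
corners \cite{ccs,ccs2,bmrfin}. Buan and Vatne \cite{bv} classified these
algebras up to derived equivalence.

Their proof has two main parts. One is an algorithm which mutates any quiver to
a normal form while keeping the number of 3-cycles fixed. The other is a case
analysis in the cluster category, showing that each mutation used comes from a
tilting module. Murphy \cite{murphy} extended this method to $m$-cluster-tilted
algebras, and Bobi\'nski and Buan \cite{bb} used sequences of reflections to find
all algebras in the derived equivalence classes. A criterion of Ladkani
\cite{ladkani}, applied in \cite{bhl}, shortens the analysis of a single
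mutation, but the reduction to a normal form is still needed. The classification
is also contained in that of all gentle algebras \cite{aps,opper}, which rests on
a surface model for their derived categories \cite{ops}.

Our aim is to prove the result directly from the description by triangulations
and Rickard's theorem on tilting complexes.

\begin{Thm}[Buan--Vatne]
Let $\Gamma$ and $\Gamma'$ be cluster-tilted algebras of type $A_n$ whose quivers
have $t$ and $t'$ 3-cycles, respectively. Then $\Gamma$ is derived equivalent to
$\Gamma'$ precisely when $t=t'$.
\end{Thm}

The idea is as follows. Each of the algebras is built from single arrows and
3-cycles by gluing at certain vertices, called ears. A derived equivalence which
preserves the projective at the gluing vertex extends to the glued algebra. Up to
shift, the projectives at the ears all lie in one orbit of the Nakayama functor,
so it does not matter which ears are used. Gluing is therefore a commutative and
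associative operation on equivalence classes, and all that remains of an algebra
is the number of pieces of each kind.

Section \ref{prelsec} fixes notation and states the results we quote. Gluing is
treated in Section \ref{gluesec} and the Nakayama functor in Section
\ref{naksec}. In Section \ref{cartsec} we compute Cartan determinants, which
separate different values of $t$ just as in \cite{bv}. The theorem is proved in
Section \ref{mainsec}.

The ingredients have close relatives in the literature. The gluing operation is
the \emph{simple gluing} of Lu \cite{lu}, who applied it to singularity
categories, and the decomposition into arrows and 3-cycles appears in
\cite{fst,abcp,bv}. Our ears are the roots of \cite{bhl}. Lemma \ref{glue} is
modelled on the theorem of Barot and Lenzing \cite{bl} on one-point extensions;
Hu and Xi \cite{hx} prove a similar statement for a gluing which introduces new
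zero relations. The computation in Section \ref{naksec} is a special case of the
one behind the invariant of Avella-Alaminos and Geiss \cite{ag}, see also
\cite{gz,ops}. What appears to be new is the combination of the two, which makes
mutation unnecessary. None of these related results is used in the proofs.

Background on quivers and derived categories can be found in \cite{ass,happel}.

\section{Preliminaries} \label{prelsec}

Algebras are finite-dimensional over a field $k$, modules are finitely generated
left modules, and functors are $k$-linear. For an algebra $A$ given by a quiver
with relations, $P_i$ and $I_i$ denote the indecomposable projective and
injective modules at the vertex $i$. Thus $\Hom(P_j,P_i)$ is spanned by the paths
from $i$ to $j$. We regard $\KK(A)=K^b(\proj A)$ as a full subcategory of
$D^b(\mod A)$.

\begin{thm}[\cite{rickard}] \label{rick}
Two algebras $A$ and $B$ are derived equivalent if and only if $\KK(A)$ and
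$\KK(B)$ are triangle equivalent.

Suppose that $U\in\KK(A)$ is a tilting complex, that is, $\Hom(U,U[m])=0$ for
$m\neq0$ and $\add U$ generates $\KK(A)$ as a triangulated category. If
$B=\End(U)^{\op}$, there is a triangle equivalence $\KK(B)\to\KK(A)$ which, for
each idempotent $e\in B$, takes $Be$ to the summand of $U$ defined by $e$.
\end{thm}

For vertices $a$ of $A$ and $a'$ of $A'$ we write
$$(A,a)\sim(A',a')$$
if some triangle equivalence $\KK(A')\to\KK(A)$ takes $P_{a'}$ to an object
isomorphic to $P_a$. This is an equivalence relation.

The Nakayama functor $\nu=D\Hom_A(-,A)$ is an equivalence $\proj A\to\inj A$ with
$\nu P_i=I_i$, so it induces an equivalence $K^b(\proj A)\to K^b(\inj A)$. If $A$
is \emph{Gorenstein}, meaning that the $P_i$ have finite injective dimension and
the $I_i$ have finite projective dimension, these two subcategories of
$D^b(\mod A)$ agree up to isomorphism. Then $\nu$ is an autoequivalence of
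$\KK(A)$.

Label the corners of a convex $(n+3)$-gon anticlockwise by the integers modulo
$n+3$. Let $T$ be a \emph{triangulation}, that is, a set of $n$ non-crossing
diagonals. The \emph{fan} at a corner $x$ is the list $d_1,\dots,d_r$ of the
diagonals in $T$ which end at $x$, arranged so that their other ends come in the
order $x+2,x+3,\dots,x-2$. The quiver $Q_T$ has vertex set $T$, and each fan
contributes arrows
$$d_1\to d_2\to\cdots\to d_r.$$
Every arrow thus sits in an angle of one of the triangles of $T$. Let $\Gamma_T$
be the quotient of $kQ_T$ by the paths of length two whose arrows sit in the same
triangle.

\begin{thm}[\cite{ccs,ccs2,bmrfin}, see also \cite{abcp}] \label{model}
Every basic cluster-tilted algebra of type $A_n$ is isomorphic to $\Gamma_T$ for
some triangulation $T$ of the $(n+3)$-gon.
\end{thm}

Two consecutive arrows $d\to d'\to d''$ sit either at the same end of $d'$ and on
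opposite sides of it, or at opposite ends of $d'$ and in the same triangle. Hence
\emph{the non-zero paths of $\Gamma_T$ are exactly the paths within a single
fan}. In particular, all non-trivial oriented cycles are zero.

The references for Theorem \ref{model} take $k$ algebraically closed, but this
is no restriction. Extension of scalars to $\bar k$ is bijective on
indecomposable objects of the cluster category and preserves the dimensions of
morphism spaces. So a basic cluster-tilted algebra $\Gamma$ over $k$ is split,
and has the same quiver and Cartan matrix as some $\Gamma_T$. For each relation
$d\to d'\to d''$ of $\Gamma_T$ there is no non-zero path from $d$ to $d''$, so
the relation holds in $\Gamma$. Thus $\Gamma$ is a quotient of $\Gamma_T$ of the
same dimension.

\section{Gluing} \label{gluesec}

In this section we consider algebras which, like $\Gamma_T$, are given by a
quiver with zero relations such that all non-trivial oriented cycles are zero.

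Let $A$ and $B$ be two such algebras, with quivers $Q$ and $R$ and with chosen
vertices $a$ and $b$. Identify $a$ and $b$ to a single vertex $v$, and impose the
relations of $A$ and $B$ and no others. We denote the resulting algebra by
$A\vee B$. A non-zero path in $A\vee B$ meets $v$ at most once, and no relation
involves arrows from both quivers. This gives the following description.
\begin{itemize}
\item[(P1)] The non-zero paths between two vertices of $Q$ are those of $A$, and
  the non-zero paths between two vertices of $R$ are those of $B$.
\item[(P2)] If one of $i,j$ is in $Q$ and the other is in $R$, the non-zero paths
  from $i$ to $j$ are exactly the concatenations of a non-zero path from $i$ to
  $v$ with a non-zero path from $v$ to $j$.
\end{itemize}

\begin{lem} \label{glue}
Suppose that $(A,a)\sim(A',a')$, and glue $B$ along its vertex $b$ to $A$ at $a$
and to $A'$ at $a'$. Then $(A\vee B,j)\sim(A'\vee B,j)$ for every vertex $j$ of
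$B$.
\end{lem}

\begin{proof}
By (P1) we can identify $\KK(A)$ with the full subcategory of $\KK(A\vee B)$
consisting of the complexes built from the $P_i$ with $i$ in $Q$. For
$X\in\KK(A)$ and $j$ in $R$, the composition maps
\begin{equation} \label{through}
\begin{aligned}
\Hom(P_v,P_j)\otimes_k\Hom(X,P_v)&\longrightarrow\Hom(X,P_j),\\
\Hom(P_v,X)\otimes_k\Hom(P_j,P_v)&\longrightarrow\Hom(P_j,X)
\end{aligned}
\end{equation}
are bijective. Indeed, for $X=P_i$ this is (P2), and for $X=P_i[m]$ with
$m\neq0$ all terms vanish. Both sides take triangles in $X$ to long exact
sequences, so the general case follows from the five lemma.

Let $Q'$ be the quiver of $A'$, and choose an equivalence $F:\KK(A')\to\KK(A)$
and an identification $FP_{a'}=P_v$. Put $U_i=FP_i$ for $i$ in $Q'$, and
$U_j=P_j$ for $j$ in $R$. The two definitions agree at the common vertex. Let $U$
be the direct sum of these objects, one for each vertex of $A'\vee B$.

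The $U_i$ with $i$ in $Q'$ generate $\KK(A)$, so $\add U$ generates
$\KK(A\vee B)$. There are no maps of non-zero degree among the $U_i$ with $i$ in
$Q'$, which include $P_v$, nor among the $P_j$. By \eqref{through}, applied to
the shifts of $U_i$, there are none between $U_i$ and $P_j$ either. Hence $U$ is
a tilting complex.

The arrows of $Q'$ give, through $F$, maps between the $U_i$ which satisfy the
relations of $A'$. The arrows of $R$ give maps between the $P_j$ which satisfy
the relations of $B$. Together they define a homomorphism
$$A'\vee B\longrightarrow\End(U)^{\op}.$$
By (P1) it is bijective on the components belonging to two vertices of $Q'$ or to
two vertices of $R$. By (P2) and \eqref{through}, each remaining component is the
tensor product of two of these. So the homomorphism is an isomorphism, and
Theorem \ref{rick} gives an equivalence $\KK(A'\vee B)\to\KK(A\vee B)$ taking
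$P_j$ to $U_j=P_j$.
\end{proof}

We now describe gluing in terms of polygons. From here on all triangulations have
$n\geq2$ diagonals. An \emph{ear} of $T$ is a diagonal in $T$ of the form
$\{x,x+2\}$. It cuts off a triangle in which no arrow sits. \emph{Every
triangulation has at least two ears}, since the $n+3$ sides of the polygon are
distributed among only $n+1$ triangles.

Given ears $c$ of $S$ and $d$ of $T$, remove the two triangles which they cut off
and join the remaining polygons along $c$ and $d$, respecting orientations. This
gives a triangulation $S\vee T$ with
$$\Gamma_{S\vee T}=\Gamma_S\vee\Gamma_T,$$
the algebras being glued at $c$ and $d$. The other ears of $S$ and $T$ are still
ears of $S\vee T$.

Let $L$ be the triangulated pentagon, and let $\Delta$ be the hexagon
triangulated by three ears. Both are unique up to rotation. The quiver $Q_L$ is a
single arrow, and $Q_\Delta$ is a 3-cycle in which all paths of length two are
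relations.

\begin{lem} \label{pieces}
Every triangulation $T$ is obtained by repeated gluing from $s$ copies of $L$ and
$t$ copies of $\Delta$, where $t$ is the number of 3-cycles in $Q_T$ and
$n=1+s+2t$.
\end{lem}

\begin{proof}
If some diagonal $d$ is not an ear, cut along $d$ and attach a new triangle to
each half along the cut. This exhibits $T$ as $S\vee S'$, where $S$ and $S'$ have
at least two and fewer than $n$ diagonals. If all diagonals are ears, removing
the triangles they cut off leaves a single triangle, which has every diagonal as
a side. Then $T$ is $L$ or $\Delta$. Induction gives the decomposition. The
values of $s$ and $t$ follow because both $n-1$ and the number of 3-cycles are
additive under gluing.
\end{proof}

\section{The Nakayama functor} \label{naksec}

Here we show that the derived category cannot tell one ear from another.

\begin{prop} \label{ears}
If $d$ and $d'$ are ears of $T$, then $(\Gamma_T,d)\sim(\Gamma_T,d')$.
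\end{prop}

\begin{proof}
Call a corner $x$ \emph{occupied} if its fan is non-empty. In that case let $M_x$
be the uniserial module $k\to k\to\cdots\to k$ supported on this fan. For a
diagonal $d$ in $T$, the module $P_d$ has a basis consisting of $d$ and the
diagonals which come after $d$ in the fans at its two ends. For $I_d$ the same
holds with ``before'' in place of ``after''.

Let $x$ be occupied, and let $y$ be the next occupied corner in the anticlockwise
direction. We claim that
\begin{equation} \label{rotate}
\nu M_x\simeq M_y\quad\text{or}\quad\nu M_x\simeq M_y[1],
\end{equation}
where $\nu$ is applied to a finite projective resolution of $M_x$.

Suppose first that $x+1$ is not occupied. Then $d=\{x,x+2\}$ is an ear and
$y=x+2$. Since $d$ is first in the fan at $x$ and last in the fan at $y$, we have
\begin{equation} \label{earproj}
P_d=M_x\quad\text{and}\quad I_d=M_y,
\end{equation}
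so $\nu M_x\simeq M_y$.

Suppose now that $y=x+1$, and let $z$ be the third corner of the triangle on the
side $\{x,y\}$. As $x$ and $y$ are occupied, $a=\{x,z\}$ and $b=\{y,z\}$ are
diagonals. The fan at $x$ begins with $a$, the fan at $y$ ends with $b$, and the
fan at $z$ contains an arrow $a\to b$:
$$\xymatrix@R=1.3pc{
\cdots\ar[r]&a\ar[r]\ar[d]&b\ar[r]&\cdots&\text{fan at }z\\
&\text{fan at }x&\text{fan at }y\ar[u]&&}$$
This arrow gives a map $f:P_b\to P_a$, and from the bases above we read off the
exact sequences
$$0\to P_b\xrightarrow{\ f\ }P_a\to M_x\to0\qquad\text{and}\qquad
0\to M_y\to I_b\xrightarrow{\ \nu f\ }I_a\to0.$$
Hence $\nu M_x\simeq M_y[1]$, and \eqref{rotate} is proved.

Next we check that $\Gamma_T$ is Gorenstein (as is any cluster-tilted algebra
\cite{kr}). Each occupied corner occurs above both as $x$ and as $y$, so every
$M_x$ has finite projective dimension and finite injective dimension. It
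therefore suffices to have, for each diagonal $d=\{u,w\}$ in $T$, an exact
sequence
$$0\to P_d\to M_u\oplus M_w\to I_d\to0.$$
To obtain it, send the generator of $P_d$ to the difference of the two basis
vectors at $d$. This map is injective. Passing to its cokernel deletes everything
after $d$ in both fans and identifies the two copies of $d$, which leaves $I_d$.

Thus $\nu$ is an autoequivalence of $\KK(\Gamma_T)$. Going round the polygon and
using \eqref{rotate}, we see that any $M_x$ is taken to any other by a power of
$\nu$ followed by a shift. By \eqref{earproj}, the projective at each ear is one
of the $M_x$.
\end{proof}

\section{Cartan determinants} \label{cartsec}

The Cartan matrix $C_A$ has entries $c_{ij}=\dim_k\Hom(P_i,P_j)$. It is the
matrix of the Euler form on the Grothendieck group of $\KK(A)$, in the basis
given by the $P_i$. A derived equivalence therefore replaces it by
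$GC_AG^{\mathrm{tr}}$ for an invertible integer matrix $G$, and so preserves its
determinant. The following formula is a special case of a theorem of Holm
\cite{holm}; the proof is a variant of the one in \cite{bv}.

\begin{prop} \label{cartan}
If $Q_T$ has $t$ 3-cycles, then $\det C_{\Gamma_T}=2^t$.
\end{prop}

\begin{proof}
For $L$ and $\Delta$ the determinants are
$$\begin{vmatrix}1&1\\0&1\end{vmatrix}=1\qquad\text{and}\qquad
\begin{vmatrix}1&1&0\\0&1&1\\1&0&1\end{vmatrix}=2.$$
By Lemma \ref{pieces} it remains to show that
$\det C_{A\vee B}=\det C_A\cdot\det C_B$, in the notation of Section
\ref{gluesec}. We have $c_{vv}=1$, and (P2) gives $c_{ij}=c_{iv}c_{vj}$ for $i$
in $Q$ and $j$ in $R$. For each $i\neq v$ in $Q$, subtract $c_{iv}$ times row $v$
from row $i$. These rows then vanish in all columns indexed by $R$, so the matrix
becomes block triangular with diagonal blocks $C_B$ and, say, $C'$. The same
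operations make $C_A$ block triangular with diagonal blocks $(1)$ and $C'$. Hence
$\det C'=\det C_A$.
\end{proof}

\section{Derived equivalence} \label{mainsec}

We can now prove the theorem stated in the introduction.

\begin{thm} \label{main}
Let $\Gamma$ and $\Gamma'$ be cluster-tilted algebras of type $A_n$ whose quivers
have $t$ and $t'$ 3-cycles, respectively. Then $\Gamma$ is derived equivalent to
$\Gamma'$ precisely when $t=t'$.
\end{thm}

\begin{proof}
For $n=1$ the only algebra is $k$, so let $n\geq2$. By Theorem \ref{model} we may
work with the algebras $\Gamma_T$. If $\Gamma$ and $\Gamma'$ are derived
equivalent, then $2^t=2^{t'}$ by Proposition \ref{cartan}.

For the converse, write $S\approx S'$ if $(\Gamma_S,c)\sim(\Gamma_{S'},c')$ for
some ears $c$ of $S$ and $c'$ of $S'$. By Proposition \ref{ears} this then holds
for \emph{all} ears $c$ and $c'$. In particular $\approx$ is an equivalence
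relation. Denote the class of $S$ by $[S]$. We claim that
$$[S]\cdot[T]=[S\vee T]$$
is a well-defined, commutative and associative product.

Let $S\approx S'$, and glue $T$ along an ear $d$ to arbitrary ears of $S$ and of
$S'$. Choose an ear $e\neq d$ of $T$. Then $e$ is an ear of both $S\vee T$ and
$S'\vee T$, and Lemma \ref{glue} gives
$$(\Gamma_{S\vee T},e)\sim(\Gamma_{S'\vee T},e).$$
So $[S\vee T]$ depends neither on the representative $S$ nor on the ear chosen in
it. Gluing is symmetric in its two arguments, so the same is true for $T$, and
the product is well defined and commutative. For associativity, glue $T_1$ and
$T_2$ to two different ears of $S$. The resulting triangulation represents both
$([T_1]\cdot[S])\cdot[T_2]$ and $[T_1]\cdot([S]\cdot[T_2])$.

Lemma \ref{pieces} now shows that a triangulation $T$ with $n$ diagonals, whose
quiver has $t$ 3-cycles, satisfies
$$[T]=[L]^{\,n-1-2t}\cdot[\Delta]^{\,t},$$
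where a factor with exponent zero is omitted. Thus $[T]$ depends only on $n$ and
$t$. By Theorem \ref{rick}, triangulations in the same class have derived
equivalent algebras.
\end{proof}

The proof gives slightly more than the theorem: when $t=t'$, the equivalence can
be chosen to take the projective at any given ear of $\Gamma$ to the projective
at any given ear of $\Gamma'$. On the other hand, it does not recover the
additional fact, proved in \cite{bv}, that the two quivers are connected by
mutations which preserve the number of 3-cycles.

\end{document}
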